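\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsfonts, amscd, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}

\newtheoremstyle{main}{}{}{\itshape}{}{\sc}{~--}{ }{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{main}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\usepackage{titlesec}
\titleformat{\section}{\bf\center}{\S \arabic{section}.}{1em}{}
\titleformat{\subsection}{\bf}{}{0pt}{}

\title{Cobordism classes of $BG$ and the stratification method}
\author{Claude}
\date{Autonomous unpublished manuscript}

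\begin{document}

\maketitle

\begin{abstract}
Let $G$ be any complex linear algebraic group. We prove that every characteristic class in complex cobordism of a $G$-torsor over a smooth variety extends to every smooth compactification of that variety, as an algebraic cycle would. It follows that Vezzosi's stratification by orbits always gives short exact sequences in $p$-completed cobordism. As an application, we compute the Chow ring of every finite $p$-group with an abelian normal subgroup and cyclic quotient, and we prove Totaro's conjecture for these groups.
\end{abstract}

\section{Introduction.}

For a linear algebraic group $G$ over $\C$, Totaro (\cite{totaro}) defined the Chow ring $CH^*BG$ and a cycle map
$$CH^*BG \to MU^*BG\otimes_{MU^*}\Z .$$
He conjectured that this map is an isomorphism whenever $MU^*BG$ is concentrated in even degrees. Our knowledge of its source comes from computations: see \cite{totaro} and \cite{molina} for the classical groups, \cite{vezzosi} and \cite{vistoli} for $\mathbf{PGL}_p$, Guillot's paper \cite{guillot} for $\mathbf{G}_2$ and $\Spin_7$, and \cite{book}, \cite{hida}, \cite{ziegler} for various finite groups.

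Many of these use Vezzosi's stratification method, in which a representation is cut into orbits. The method works because a cycle on an open subset extends to the whole variety. Cobordism classes have no such property in general, and the localization sequence in cobordism has a connecting map (see the appendix of \cite{guillot}). For this reason the target of the cycle map has usually been computed separately, by topological means, as in \cite{wilson} and \cite{kono}.

Our main result is that the extension property does hold for all cobordism classes which come from a classifying space (theorem \ref{thm:main} in the text).

\begin{thm2} Let $G$ be any linear algebraic group and let $x\in MU^*BG$. Let $Y$ be a smooth variety, let $U\subset Y$ be open, and let $P$ be a $G$-torsor over $U$. Then the characteristic class $x(P)\in MU^*U$ is the restriction of a class in $MU^*Y$.
\end{thm2}

The torsor itself need not extend. The theorem would be obvious for an algebraic class $x$, and in this sense it is predicted by Totaro's conjecture. However, it needs no hypothesis on $G$. It covers the groups whose Chow ring depends on the ground field (\cite{motive}). It also holds in Morava $K$-theory, where it applies to Kriz's classes of odd degree (\cite{kriz}), which cannot be algebraic. It is false in integral cohomology, already for $G=\Z/2\times\Z/2$. One consequence is that a cohomology class of $BG$ which lifts to cobordism is always unramified (corollary \ref{coro:unramified}).

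The second result says that the connecting maps in the stratification method vanish (theorem \ref{thm:strat}). We write $MU_p$ for the $p$-completion of $MU$.

\begin{thm2} Let a linear algebraic group $\Gamma$ act on a smooth variety $Y$.
\begin{enumerate}
\item If there are finitely many orbits, then all the Gysin sequences of the orbit stratification are short exact in $\Gamma$-equivariant $MU_p$-cohomology.
\item If $Y'\subset Y$ is an open orbit, or an invariant open subset on which $\Gamma$ acts properly with compact quotient, then restriction from $Y$ to $Y'$ is surjective in $\Gamma$-equivariant $MU_p$-cohomology.
\end{enumerate}
\end{thm2}

The stabilizers here are arbitrary. The last statement is a form of Kirwan surjectivity in which $\Gamma$ need not be reductive and $Y'$ need not come from geometric invariant theory.

Finally, we obtain new cases of the conjecture, with an explicit answer (theorem \ref{thm:cyclic}).

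\begin{thm2} Let $G$ be a finite group, each Sylow subgroup of which has an abelian normal subgroup with cyclic quotient. Then $MU^*BG$ is concentrated in even degrees, and the cycle map is an isomorphism. If $G$ is a $p$-group, then $CH^*(BG)_{(p)}$ is the quotient of the $p$-local cohomology ring of a wreath product $(\C^*)^N\rtimes \Z/p^k$ by an explicit ideal of transferred Euler classes.
\end{thm2}

This includes all metacyclic groups, and the Heisenberg group over $\Z/n$ for every $n$. The closest earlier computations concern groups of order at most $p^4$ and certain groups of rank $2$ (\cite{book}, \cite{hida}). We do not settle Totaro's conjecture in general.

With rational coefficients, the first theorem is part of Deligne's theory of weights (\cite{deligne}). Surjectivity for symplectic quotients is due to Kirwan in rational cohomology (\cite{kirwan}), and to Harada and Landweber in $K$-theory (\cite{harada}). Our proof combines three known ideas.
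\begin{itemize}
\item One can extend classes by taking the closure of a diagonal correspondence, as in \cite{ellingsrud}.
\item Orbifolds satisfy Poincar\'e duality in Morava $K$-theory. This comes from the theorem of Greenlees and Sadofsky (\cite{greenlees}); see \cite{strickland} and \cite{cheng}.
\item Statements about cobordism can be deduced from Morava theories of all heights, as in \cite{rwy} and \cite{barthel}.
\end{itemize}
The last two were used together in symplectic topology by Abouzaid, McLean and Smith (\cite{ams}).

\subsection{Organization of the paper.}

Part I proves the extension theorem. Section \ref{section:pure} collects formal properties, \S\ref{section:orbifolds} treats compact orbifolds, and \S\ref{section:BG} reduces the case of $BG$ to them. In Part II we turn to stratifications (\S\ref{section:strat}) and then to extensions of cyclic groups (\S\ref{section:cyclic}).

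\subsection{Notations.}

Varieties are complex and quasi-projective, and group actions are assumed to admit a linearized ample line bundle. Cohomology refers to the classical topology. Equivariant cohomology is Borel cohomology, and equivariant Chow rings are those of \cite{edidin}.

Given a group $G$, we fix a faithful representation $R$ of determinant $1$. We put $V_m=\Hom(\C^m,R)$, and we let $V_m^\circ$ be the open subset of surjective maps. The group $G$ acts freely on $V_m^\circ$, the complement of which has codimension $m-\dim R+1$. The union of the $V_m^\circ$ is contractible. If $Z$ is a smooth $G$-variety, then $(Z\times V_m^\circ)/G$ is a smooth variety.

\bigskip
\begin{center}
{\sc\Large Part I: The extension theorem}
\end{center}

\section{Pure classes.}\label{section:pure}

Let $E$ be a module spectrum over $MU$. A morphism of smooth varieties has a Gysin map in $E$-cohomology, defined on classes whose support is proper over the target. This map depends only on a neighbourhood of the support, and it commutes with restriction to open subsets of the target.

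A {\em compactification} of a smooth variety $U$ will mean a smooth projective variety containing $U$ as a dense open subset. We call a class in $E^*U$ {\em pure} if it extends to some compactification.

\begin{lem}\label{lem:pure} Pull-backs and proper push-forwards of pure classes are pure. If $U$ is open in a smooth variety $Y$, then any pure class on $U$ extends to a pure class on $Y$.
\end{lem}

\begin{proof} Let $f:U'\to U$ be a morphism, and choose compactifications of both varieties. By resolution of singularities, we may modify the first outside $U'$ so that $f$ extends to $\bar f:\bar U'\to \bar U$. A class on $U'$ which extended before this modification still does. The statement on pull-backs follows. If $f$ is proper, then $U'$ is closed and dense in $\bar f^{-1}(U)$, so the two are equal. Hence $\bar f_*$ takes an extension of a class $x$ to an extension of $f_*x$.

Taking for $f$ the identity, we see that a pure class extends to every compactification. For the last statement, discard the components of $Y$ which miss $U$, and use a compactification of $Y$.
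\end{proof}

Thus, for any compactification $\bar U$, the pure classes form the kernel of
$$\partial: E^*U\to E^{*+1}(\bar U,U).$$

\begin{lem}\label{lem:bundle} Let $V\to U$ be a vector bundle, and let $V'\subset V$ be an open subset whose complement has codimension greater than $\dim U$. If $x\in E^*U$ becomes pure on $V'$, then $x$ is pure.
\end{lem}

\begin{proof} A generic $C^\infty$ section of $V$ lands in $V'$, so the map $E^*U=E^*V\to E^*V'$ is injective. By lemma \ref{lem:pure}, there is a pure class on $V$ which agrees with $x$ on $V'$, and therefore on $V$. Pull it back along the zero section.
\end{proof}

\section{Compact orbifolds.}\label{section:orbifolds}

In this section a linear algebraic group $G$ acts properly on a smooth variety $Z$, and $Z/G$ is compact. Let $K$ be a maximal compact subgroup of $G$. By the slice theorem of Abels (\cite{abels}), there is an equivariant diffeomorphism $Z\cong G\times_K M$ for some $K$-manifold $M$. Since $M/K=Z/G$, this manifold is compact. Its stabilizers are compact algebraic subgroups of $G$, so they are finite.

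By a map $f:U\to [Z/G]$ we mean a $G$-torsor $P$ over $U$ together with an equivariant morphism $\varphi:P\to Z$. It induces $f^*:E^*_GZ\to E^*U$.

\subsection{Integrals of compactly supported classes.}

Let us say that an $MU$-module spectrum is of {\em Morava type} if, as a spectrum, it is built by finitely many extensions from suspensions of a Morava $K$-theory $K(n)$, for some prime and some $n\ge 1$. Greenlees and Sadofsky (\cite{greenlees}) proved that the Tate spectrum of $K(n)$ vanishes for every finite group $H$. It follows that for $E$ of Morava type, with trivial action, the norm map
$$E_{hH}\to E^{hH}$$
is an equivalence.

Put $N_m=(Z\times V_m^\circ)/G=(M\times V_m^\circ)/K$. If $C\subset N_m$ is compact, then its preimage in $Z\times V_m$ is closed and proper over $Z$. A class in $E^*(N_m,N_m-C)$ is thus an equivariant class on $Z\times V_m$ with proper support over $Z$, and we may integrate it along $V_m$. With $d=\dim V_m$, this gives a map from compactly supported cohomology
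$$\textstyle\int: E^{*+2d}_c(N_m)\to E^*_GZ .$$

\begin{prop}\label{prop:integral} Let $E$ be of Morava type. Every class in $E^*_GZ$ can be written $\int c$, with $c\in E^*_c(N_m)$ for some $m$.
\end{prop}

\begin{proof} For a finite $K$-complex $X$, consider the maps of homotopy fixed point spectra
$$A_m(X)=\big(F(X_+,E)\wedge V^\circ_{m+}\big)^{hK}\longrightarrow A(X)=F(X_+,E)^{hK}$$
induced by the projection of $V_m^\circ$ to a point. We claim that $\operatorname{colim}_m A_m(X)\to A(X)$ is an equivalence when $X$ has finite stabilizers.

Both sides take cofibre sequences in $X$ to fibre sequences, so we may assume that $X=K/H$ with $H$ finite. Our maps are then
$$(E\wedge V_{m+}^\circ)^{hH}\to E^{hH}.$$
Now $V_m^\circ$ retracts equivariantly onto a compact Stiefel manifold, which is a finite free $H$-complex. So the norm map identifies the source with $(E\wedge V_{m+}^\circ)_{hH}$. By naturality of the norm, the colimit of our maps is the norm $E_{hH}\to E^{hH}$, and the claim follows.

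Take $X=M$. The homotopy groups of $A(M)$ are the groups $E^*_KM=E^*_GZ$. Write $V=V_m$, and let a superscript $+$ denote one-point compactification. By Atiyah duality, the $K$-spectrum $V^\circ_+$ is dual to $S^{-V}\wedge (V^\circ)^+$, and the projection to $S^0$ is dual to the collapse $S^V\to (V^\circ)^+$. So $A_m(M)\to A(M)$ is the map
$$F\big((M\times V^\circ)^+,S^V\wedge E\big)^{hK}\to F\big((M\times V)^+,S^V\wedge E\big)^{hK}$$
given by extension by zero. The Thom class of $V$ identifies $S^V\wedge E$ with $\Sigma^{2d}E$, carrying the trivial action. Since $K$ acts freely on $M\times V^\circ$, the source computes $E_c^{*+2d}(N_m)$. The map to $E^*_KM$ is extension by zero followed by the inverse of the Thom isomorphism, which is $\int$.
\end{proof}

\subsection{Taking the closure of a correspondence.}

\begin{prop}\label{prop:morava} Let $E$ be of Morava type, let $U$ be a smooth variety, and let $f:U\to[Z/G]$ be a map. Then $f^*x$ is pure for every $x\in E^*_GZ$.
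\end{prop}

\begin{proof} Write $x=\int c$, where $c$ is supported on a compact subset $C$ of $N=N_m$. Let $(P,\varphi)$ be the data defining $f$. The variety
$$U'=(P\times V_m^\circ)/G$$
is open in the vector bundle $(P\times V_m)/G$ over $U$. Let $\pi:U'\to U$ be the projection, and let $g:U'\to N$ be induced by $\varphi$. Integration along the fibres of a vector bundle commutes with pull-back, so
\begin{equation}\label{eq:corr} f^*x=\pi_*(g^*c). \end{equation}
Here $g^*c$ is supported on $g^{-1}(C)$, which is proper over $U$.

The morphism $(\pi,g):U'\to U\times N$ is proper. Indeed, its pull-back along the $(G\times G)$-torsor $P\times (Z\times V_m^\circ)\to U\times N$ is the morphism
$$G\times P\times V_m^\circ\to P\times Z\times V_m^\circ,\qquad (\gamma,u,v)\mapsto (u,\gamma\varphi(u),v).$$
This is a base change of the action map $G\times Z\to Z\times Z$, which is proper by hypothesis.

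Choose compactifications $\bar U$ and $\bar N$, and then a compactification $\bar U'$ to which $\pi$ and $g$ extend as morphisms $\bar\pi$ and $\bar g$. As $U'$ is proper over $U\times N$, it is the whole preimage of $U\times N$ in $\bar U'$.

Let $\bar c\in E^*\bar N$ be the extension of $c$ by zero, and consider
$$\bar\pi_*(\bar g^*\bar c)\in E^*\bar U .$$
The class $\bar g^*\bar c$ is supported on $\bar g^{-1}(C)$. The part of this set which lies over $U$ maps into $U\times N$, so it is contained in $U'$. Therefore the restriction of $\bar\pi_*(\bar g^*\bar c)$ to $U$ is $\pi_*(g^*c)$, and we conclude by (\ref{eq:corr}).
\end{proof}

\subsection{From Morava $K$-theory to cobordism.}

Proposition \ref{prop:integral} is false for $MU$ itself. Purity, on the other hand, is the vanishing of a class on a finite complex, and this can be tested one height at a time. We use the theorem of Barthel and Stapleton (\cite{barthel}): the $p$-completed Brown--Peterson spectrum is a retract of a product of suspensions of Morava $E$-theories $E_n$, with $n\ge 1$. The same is then true of $MU_p$, which is a product of suspensions of the $p$-completed Brown--Peterson spectrum.

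\begin{thm}\label{thm:orbifold} Proposition \ref{prop:morava} also holds for $E=MU$ and for $E=MU_p$.
\end{thm}

\begin{proof} Choose a compactification $\bar U$, and suppose that
$$\xi=\partial f^*x\in E^*(\bar U,U)$$
is not zero. The pair $(\bar U,U)$ has the homotopy type of a finite pair. Its cobordism groups are thus finitely generated in each degree, so if $E=MU$ we can choose $p$ such that $\xi$ remains non-zero in $MU_p$. In either case, the theorem just quoted gives a map of spectra $E\to\Sigma^aE_n$ which does not kill $\xi$.

The spectrum $E_n$ is the homotopy limit over $r$ of the $E_n$-modules
$$E_{n,r}=E_n/(p^r,u_1^r,\ldots,u_{n-1}^r).$$
These are of Morava type and have finite homotopy groups. So $E_n^*(\bar U,U)$ is the inverse limit of the groups $E_{n,r}^*(\bar U,U)$, and there is a map of spectra $\theta:E\to\Sigma^aE_{n,r}$ with $\theta\xi\ne0$. However,
$$\theta\xi=\partial f^*(\theta x)=0$$
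by proposition \ref{prop:morava}, a contradiction.
\end{proof}

\section{Classifying spaces.}\label{section:BG}

When $G$ is finite we may take for $Z$ a point, and the first theorem of the introduction is already proved. In general, we embed the approximations to $BG$ in compact orbifolds.

\begin{lem}\label{lem:kirwan} Let $G$ be reductive, not necessarily connected, and let $m\ge\dim R$. Then $V_m^\circ$ is an invariant open subset of a smooth variety $Z$ on which $G$ acts properly with compact quotient.
\end{lem}

\begin{proof} The points of $V_m^\circ$ have trivial stabilizer and closed orbit in $V_m$ under $\SL(R)$, and hence under $G$. They are therefore stable points of $\P(V_m\oplus\C)$.

Apply Kirwan's partial desingularization (\cite{kirwan2}) to the action of the identity component of $G$ on this projective space. It gives a smooth projective variety with a linearized action, obtained by blowing up outside the stable locus, on which every semistable point is stable. The points which were stable remain so. Over the semistable locus the centres of the blow-ups are canonical, so the action of all of $G$ lifts. Take for $Z$ the final stable locus. The action on it is proper, and the quotient is projective.
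\end{proof}

\begin{thm}\label{thm:main} Let $E$ be $MU$, $MU_p$ or $K(n)$. Let $G$ be a linear algebraic group, let $x\in E^*BG$, and let $P$ be a $G$-torsor over a smooth variety $U$. Then $x(P)$ is pure. In particular, it extends to every smooth variety which contains $U$ as an open subset.
\end{thm}

\begin{proof} Dividing $G$ by its unipotent radical does not change the homotopy type of $BG$. Replacing $P$ by the induced torsor, we may therefore assume that $G$ is reductive.

Choose $m\ge\dim R+\dim U$, and let $Z\supset V_m^\circ$ be as in lemma \ref{lem:kirwan}. The torsor $P\times V_m^\circ$ over $U'=(P\times V_m^\circ)/G$ has an equivariant morphism to $Z$, so it defines a map $U'\to[Z/G]$. The pull-back of $x(P)$ to $U'$ is the pull-back along this map of the image of $x$ in $E_G^*Z$. It is pure by proposition \ref{prop:morava} or theorem \ref{thm:orbifold}. Lemmas \ref{lem:bundle} and \ref{lem:pure} finish the proof.
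\end{proof}

\begin{rmk} Integral cohomology behaves differently. Take $G=\Z/2\times\Z/2$ and $U=((\C^3-\{0\})/\pm1)^2$. The non-zero class in $H^3(BG,\Z)$ remains non-zero on $U$. It does not extend to a smooth toric compactification, since the latter has no cohomology in odd degrees.
\end{rmk}

\begin{coro}\label{coro:unramified} Let $V$ be a generically free representation of $G$, and let $y\in H^j(BG,\Z/n)$ be in the image of $MU^jBG$. Then the image of $y$ in the Galois cohomology group $H^j(\C(V)^G,\Z/n)$ is unramified. If $\C(V)^G$ is stably rational and $j>0$, this image is zero.
\end{coro}

\begin{proof} Some invariant open subset of $V$ is a $G$-torsor over a smooth variety $U$ with function field $\C(V)^G$. By the theorem, the class of $y$ on $U$ extends to a compactification, so it is unramified. A stably rational field has no unramified cohomology in positive degrees (\cite{cto}).
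\end{proof}

\bigskip
\begin{center}
{\sc\Large Part II: Applications to Totaro's conjecture}
\end{center}

\section{The stratification method.}\label{section:strat}

From now on $p$ is a fixed prime and $E=MU_p$.

\subsection{Exactness.}

Let a linear algebraic group $\Gamma$ act on a smooth variety $Y$, and put $Y_m=(Y\times V_m^\circ)/\Gamma$. Each $E^jY_m$ is a finitely generated $\Z_p$-module, so
$$E^j_\Gamma Y=\lim_m E^jY_m$$
is a compact group. Call an equivariant class pure if its image on every $Y_m$ is pure. Call the $\Gamma$-variety $Y$ {\em pure} if all its equivariant classes are pure.

An orbit $\Gamma/G$ is pure by theorem \ref{thm:main}, because $E^*_\Gamma(\Gamma/G)=E^*BG$. If $\Gamma$ acts properly on $Y$ with compact quotient, then $Y$ is pure by theorem \ref{thm:orbifold}. The next result thus contains the second theorem of the introduction.

\begin{thm}\label{thm:strat} Let $Y'$ be an invariant open subset of a smooth $\Gamma$-variety $Y$.
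\begin{enumerate}
\item If $Y'$ is pure, then $E^*_\Gamma Y\to E^*_\Gamma Y'$ is surjective.
\item If moreover $Y''=Y-Y'$ is smooth of codimension $c$ and pure, then $Y$ is pure, and the following sequence is exact:
$$\begin{CD} 0 @>>> E_\Gamma^{*-2c}Y'' @>>> E^*_\Gamma Y @>>> E^*_\Gamma Y' @>>> 0. \end{CD}$$
\item If $Y$ has finitely many orbits $\Gamma/G_i$, of codimensions $c_i$, then every invariant open subset of $Y$ is pure, and $E^*_\Gamma Y$ has a finite filtration with quotients $E^{*-2c_i}BG_i$.
\end{enumerate}
\end{thm}

\begin{proof} Let $x\in E^j_\Gamma Y'$. For each $m$, consider the set of pure classes on $Y_m$ which extend the image of $x$ on $Y_m'$. It is non-empty by lemma \ref{lem:pure}. It is a coset of a $\Z_p$-submodule of $E^jY_m$, so it is compact. These sets form an inverse system, whose limit is therefore non-empty. Hence $x$ extends to a pure class on $Y$, which proves (1).

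In the situation of (2), the Gysin sequence breaks into short exact sequences by (1). Any class on $Y$ is then the sum of a pure class and of a class pushed forward from $Y''$. The latter is pure by lemma \ref{lem:pure}. This proves (2), and (3) follows by removing one closed orbit at a time.
\end{proof}

\begin{coro}\label{coro:prehom} Let $W$ be a representation of $\Gamma$. If $W$ has an open orbit with stabilizer $G$, then $E^*B\Gamma\to E^*BG$ is surjective. If $W$ has finitely many orbits and $E^*B\Gamma$ is concentrated in even degrees, then so is $E^*BG$ for every stabilizer $G$.
\end{coro}

\begin{proof} We have $E^*_\Gamma W=E^*B\Gamma$. \end{proof}

For example, the actions of $\GL_n$ on quadratic forms and of $\GL_7$ on alternating $3$-forms show, with no computation, that $E^*B\mathbf{O}_n$ and $E^*B\mathbf{G}_2$ are topologically generated by Chern classes. Compare \cite{wilson} and \cite{kono}, and see \cite{totaro} for the same argument with Chow rings.

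\subsection{The cycle map.}

For a space $X$, let $h^*X$ be the quotient of $E^*X$ by the closure of $MU^{<0}\cdot E^*X$. By compactness, it is also the inverse limit of the rings $E^*X'\otimes_{MU^*}\Z$ over the finite subcomplexes $X'$ of $X$. For the same reason, passing from $E^*$ to $h^*$ preserves right exact sequences of continuous maps.

Totaro's construction gives a cycle map
$$CH^*_\Gamma Y\otimes\Z_p\to h^*_\Gamma Y,$$
which commutes with pull-backs and proper push-forwards. For a finite group $G$, the reduced cobordism of $BG$ is the product of its $p$-completions, and $CH^iBG$ is killed by $|G|$ for $i>0$. So in positive degrees the map of the introduction, in which the tensor product is completed as in \cite{totaro}, is the product of these maps over all $p$.

\begin{coro}\label{coro:cycle} Let $Y$ be a smooth $\Gamma$-variety with finitely many orbits, and let $\Gamma/G$ be an open orbit. Suppose that the cycle map is bijective for $Y$, and surjective for each of the other orbits. Then it is bijective for $BG$.
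\end{coro}

\begin{proof} Let $Y''$ be a closed orbit other than $\Gamma/G$, let $c$ be its codimension, and let $Y'$ be its complement. There is a commutative diagram
$$\begin{CD}
CH_\Gamma^{i-c}Y''\otimes\Z_p @>>> CH_\Gamma^iY\otimes\Z_p @>>> CH^i_\Gamma Y'\otimes\Z_p @>>> 0\\
@VVV @VVV @VVV \\
h_\Gamma^{2i-2c}Y'' @>>> h_\Gamma^{2i}Y @>>> h_\Gamma^{2i}Y' @>>> 0.
\end{CD}$$
The first row is the localization sequence, and the second is exact by theorem \ref{thm:strat}. The first vertical map is onto and the second is bijective, so the third is bijective. In odd degrees, $h^*_\Gamma Y'$ vanishes because it is a quotient of $h^*_\Gamma Y$. Now replace $Y$ by $Y'$ and continue.
\end{proof}

\section{Extensions of cyclic groups.}\label{section:cyclic}

\subsection{Wreath products.}

Let $Q$ be a finite cyclic group acting on a finite set $\Sigma_0$. Put $T=(\C^*)^{\Sigma_0}$ and $\Gamma=T\rtimes Q$. The following is standard; compare \cite{totaro} and \cite{vistoli} for $Q$ of prime order.

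\begin{lem}\label{lem:wreath} The ring $E^*B\Gamma$ is concentrated in even degrees, and the maps $CH^*B\Gamma\to H^*(B\Gamma,\Z)$ and $CH^*B\Gamma\otimes\Z_p\to h^*B\Gamma$ are isomorphisms.
\end{lem}

\begin{proof} The space $B\Gamma$ is approximated by the Borel constructions of $Q$ acting on $X_n=(\P^n)^{\Sigma_0}$. It is enough to prove the corresponding statements for each $X_n$, and then to pass to the limit.

The group $Q$ permutes the products of the usual cells of $\P^n$, and the stabilizer $Q'$ of such a product acts on it linearly. For the cyclic group $Q'$ we have $CH^*BQ'=H^*(BQ',\Z)$, while $E^*BQ'$ is topologically generated over $E^*$ by the powers of a first Chern class.

Filter $X_n$ by the dimension of the cells. The resulting Gysin sequences in $H^*_Q(-,\Z)$ and in $E^*_Q$ are short exact, since all the groups lie in even degrees. Comparing them with the localization sequences for Chow groups, we see inductively that $CH^*_QX_n\to H_Q^*(X_n,\Z)$ is bijective and that $CH^*_QX_n\otimes\Z_p\to h^*_QX_n$ is surjective. After tensoring with $\Z_p$, the first of these maps factors through the second, so the second is injective as well.
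\end{proof}

\subsection{A representation with finitely many orbits.}

Let $G$ be a finite $p$-group with an abelian normal subgroup $A$ such that $Q=G/A$ is cyclic. The character group $\hat A$ is a $Q$-module. Choose a finite $Q$-set $\Sigma_0$ and a homomorphism $\Z[\Sigma_0]\to\hat A$ of $Q$-modules which is surjective on the invariants of every subgroup of $Q$. Let $L$ be its kernel.

\begin{lem}\label{lem:endo} There is a finite $Q$-set $\Sigma_1$, and an injective homomorphism of $Q$-modules $\phi:\Z[\Sigma_1]\to L$ whose cokernel is finite of order prime to $p$.
\end{lem}

\begin{proof} By construction, $H^1(Q',L)=0$ for every subgroup $Q'$. Endo and Miyata (\cite{endo}) proved that a lattice over a cyclic group with this property is a direct summand of a permutation lattice. Transitive permutation modules of a $p$-group are indecomposable over $\Z_p$. So the Krull--Schmidt theorem gives an isomorphism $\Z_p[\Sigma_1]\to L\otimes\Z_p$ for some $\Sigma_1$. Take for $\phi$ any integral $Q$-homomorphism congruent to it modulo $p$.
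\end{proof}

Let $T$ be the torus with character group $\Z[\Sigma_0]$. It contains $A$, and we let $\Gamma$ be the push-out of the extension $G$ along $A\subset T$. By Shapiro's lemma, $H^2(Q,T)$ is a sum of groups $H^2(Q',\C^*)$ with $Q'$ cyclic, so it vanishes. Thus $\Gamma\cong T\rtimes Q$.

Let $A'\subset T$ be the common kernel of the characters $\phi(s)$, for $s\in\Sigma_1$. Then $A'=A\times A''$, where $A''$ has order prime to $p$. Put
$$G'=A'G=A''\rtimes G\subset\Gamma .$$
The group $G$ is both a Sylow subgroup and a retract of $G'$. So restriction from $G'$ to $G$ is an isomorphism on $E^*$, on $h^*$, and on $p$-local Chow rings.

As a $T$-variety, $\Gamma/G'$ is $T/A'$. For each $s\in\Sigma_1$, the regular functions of weight $\phi(s)$ on $\Gamma/G'$ form a line, and $\Gamma$ permutes these lines. Let $W$ be the dual of their sum. The $\phi(s)$ are a basis of the character group of $T/A'$. Therefore evaluation identifies $\Gamma/G'$ with the complement of the coordinate hyperplanes in $W$.

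For $S\subset\Sigma_1$, let $W_S\subset W$ be the subspace on which the coordinates indexed by $S$ vanish. Let $\Gamma_S=T\rtimes Q_S$ be the stabilizer of $S$, and let $e_S$ be the top Chern class of the representation $W/W_S$ of $\Gamma_S$. The torus $T$ has an open orbit $W_S^\circ$ in $W_S$, and the orbits of $\Gamma$ on $W$ are the varieties $\Gamma\times_{\Gamma_S}W_S^\circ$.

\subsection{Conclusion.}

\begin{thm}\label{thm:cyclic} With $G$ as above, one has
$$CH^*(BG)_{(p)}=H^*(B\Gamma,\Z_{(p)})\Big/\sum_{\emptyset\ne S\subset\Sigma_1}\tr_{\Gamma_S}^\Gamma\big(e_S\cdot H^*(B\Gamma_S,\Z_{(p)})\big).$$
Let $H$ be any finite group with Sylow $p$-subgroup $G$. Then $E^*BH$ is concentrated in even degrees, and $CH^*BH\otimes\Z_p\to h^*BH$ is an isomorphism.

Consequently, if every Sylow subgroup of $H$ is an extension of a cyclic group by an abelian normal subgroup, then $MU^*BH$ is concentrated in even degrees and
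$$CH^*BH\cong MU^*BH\otimes_{MU^*}\Z.$$
\end{thm}

\begin{proof} The restriction $CH^*B\Gamma=CH^*_\Gamma W\to CH^*BG'$ is surjective, and its kernel is generated by the cycles supported on the other orbits. A cycle on the orbit attached to $S$ extends to $\Gamma\times_{\Gamma_S}W_S$. The push-forward from this variety to $W$ is the map $x\mapsto\tr_{\Gamma_S}^\Gamma(e_Sx)$. Together with lemma \ref{lem:wreath}, applied to $\Gamma$ and to the $\Gamma_S$, this gives the presentation.

By corollary \ref{coro:prehom}, applied to the representation $W_S$ of $\Gamma_S$, the equivariant $E$-cohomology of the orbit attached to $S$ is a quotient of $E^*B\Gamma_S$. By lemma \ref{lem:wreath}, it lies in even degrees, and the cycle map for this orbit is surjective. The cycle map for $W$ is bijective by the same lemma. So corollary \ref{coro:cycle} shows that it is bijective for $BG'$, and thus for $BG$. The case $S=\emptyset$ also shows that $E^*BG$ lies in even degrees.

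For $H$, restriction to $G$ followed by transfer is multiplication by $\tr_G^H(1)$. This element is invertible in each of our $p$-adic theories, because its augmentation is prime to $p$. Restriction and transfer commute with the cycle map, so the statements for $H$ follow from those for $G$. The last assertion is obtained by taking the product over all primes.
\end{proof}

\end{document}
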